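\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OP}{\mathbb OP^2}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\mfp}{\mathfrak p}
\newcommand{\mfq}{\mathfrak q}
\newcommand{\mft}{\mathfrak t}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\ch}{\operatorname{ch}}
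\newcommand{\lead}{\operatorname{in}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Mmax}{M_{\max}}

\begin{document}

\title{Integral non-abelian GKM theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the non-abelian GKM theorem of Goertsches and Mare from real to integer coefficients, with only the torsion primes of the acting group inverted. The equivariant cohomology is the algebra of leading terms of a ring of virtual characters attached to a graph. No coprimality of the weights is required, and their pairwise independence is replaced by a weaker condition which, for orientable manifolds, is also necessary. Underlying this is an integral Chang-Skjelbred Lemma for arbitrary isotropy groups, which is new even for tori. An example shows that at a torsion prime the 1-skeleton need not determine the equivariant cohomology.
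\end{abstract}

\maketitle

\section{Introduction}

If a compact torus $T$ acts equivariantly formally on a compact manifold $M$, then the real equivariant cohomology of $M$ depends only on the union of the orbits of dimension at most one. This is the Chang-Skjelbred Lemma \cite{CS}. When that union consists of finitely many 2-spheres, it turns into the combinatorial formula of Goresky, Kottwitz, and MacPherson \cite{GKM}. Goertsches and Mare \cite{GM} carried both results over to a compact connected Lie group $G$ of rank $r$. The fixed point set is then replaced by the set $\Mmax$ of points with isotropy rank $r$, and the 1-skeleton by the set $M_{r-1}$ of points with isotropy rank at least $r-1$. Their main result \cite[Theorem 6.2]{GM} computes $H^*_G(M;\RR)$ from a graph. It assumes that the action is equivariantly formal, that $\Mmax$ consists of finitely many orbits, and that the weights at the points of $\Mmax$ are pairwise linearly independent.

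In characteristic zero, Franz \cite{Fr} showed that the non-abelian Chang-Skjelbred sequence is exact precisely when $H^*_G(M)$ is reflexive, extending the torus case \cite{AFP}. Brion \cite[Theorem 9]{Br} had earlier obtained a graph formula for multiplicity-free Hamiltonian spaces, whose weights need not be independent. Over $\ZZ$, the Chang-Skjelbred sequence can fail to be exact even for a torus. Franz and Puppe \cite{FP1}, \cite{FP2} proved exactness under restrictions on the isotropy groups. The work closest to ours is that of Zoller \cite{Zo}. For a torus action with free integral equivariant cohomology and arbitrary isotropy groups, he recovers $H^*_T(M;\ZZ)$ from the 1-skeleton by a recursion. He assumes that the fixed point set of the $n$-torsion subgroup of $T$ has torsion-free cohomology for every $n$, and shows that without this assumption the recursion can give the wrong answer. There are also $K$-theoretic versions of the theory, see \cite{At2}, \cite{RK}, \cite{VV} and, for spherical varieties, \cite{BC}. Other complex oriented theories are treated for Hamiltonian actions in \cite{BP}.

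The purpose of this paper is to develop non-abelian GKM theory integrally and to find its limits. Let $T\subset G$ be a maximal torus and $k$ a subring of $\QQ$ in which the torsion primes of $G$ are invertible. For products of tori and groups $\U(n)$, $\SU(n)$, $\Sp(n)$ one can take $k=\ZZ$. In Section \ref{sec:CS} we prove that if $H^*_T(M;k)$ is reflexive over $H^*(BT;k)$, then
\[
H^*_G(M;k)\cong \lead\Bigl(\im\bigl(K^*_G(M_{r-1})\otimes k\to K^*_T(M^T)\otimes k\bigr)\Bigr),
\]
where $\lead$ stands for taking leading terms of Chern characters, see Theorem \ref{thm:CS}. Nothing is assumed about the isotropy groups or their fixed point sets. For $G=T$ and $k=\ZZ$, this removes the torsion hypothesis from \cite[Theorem 1.1]{Zo} and replaces the recursion by a closed formula.

In Section \ref{sec:GKM} we make the formula combinatorial for closed manifolds which satisfy the following \emph{weak GKM conditions}:
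\begin{enumerate}
\item[(i)] $H^*_T(M;k)$ is reflexive over $H^*(BT;k)$.
\item[(ii)] $\Mmax$ consists of finitely many orbits.
\item[(iii)] At each point of $M^T$, a line in $\mft^*$ contains at most one weight, or at most two if it contains a root of $G$.
\end{enumerate}
Weights are taken up to sign and counted with multiplicity. Condition (i) holds, for instance, if $H^*(M;k)$ is free and vanishes in odd degrees. To the action we attach a graph $\Gamma$ and two algebras, one of virtual characters, $\cK(\Gamma)$, and one of polynomials, $\cH(\Gamma)$. Our main result, Theorem \ref{thm:main}, is that
\[
H^*_G(M;k)\cong\lead\cK(\Gamma).
\]
The right hand side equals $\cH(\Gamma)$ if no prime that is non-invertible in $k$ divides two weights at the same point. The case $k=\QQ$ contains the theorem of Goertsches and Mare.

The last two sections concern the hypotheses. We show in Section \ref{sec:nec} that for orientable $M$ the formula forces (iii). Over $\QQ$, conditions (i) and (iii) together are necessary and sufficient, given (ii). One would most like to remove the assumption on the torsion primes. This can be done for the $K$-theory of the Borel construction, see Proposition \ref{prop:K}, but not for cohomology. In Section \ref{sec:torsion} we construct two actions which satisfy the conditions of \cite{GM}, have torsion-free even cohomology, and agree near their 1-skeleta, but whose integral equivariant cohomology rings are not isomorphic.

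We close with a comment on the method. If $x$ and $y$ are independent characters, then $2x$ and $2y$ have a common factor in $H^*(BT;\ZZ)$, whereas $1-e^{2x}$ and $1-e^{2y}$ have none in the representation ring. For this reason $K$-theory needs no coprimality assumption. That cohomology is the associated graded of $K$-theory goes back to Atiyah and Hirzebruch \cite{AH}, and is familiar for flag varieties from \cite{KK}. Our observation is that passing to leading terms preserves the codimension of the obstruction to extending a class from the 1-skeleton.

\section{An integral Chang-Skjelbred Lemma}\label{sec:CS}

Let $G$ be a compact connected Lie group of rank $r\ge1$, with maximal torus $T$ and Weyl group $W$, and let $X$ be the character group of $T$. We fix a subring $k\subset\QQ$. Unless indicated otherwise, cohomology has coefficients in $k$, and $K$ denotes $\ZZ/2$-graded complex $K$-theory tensored with $k$. We write $S=H^*(BT)$ for the symmetric algebra of $X\otimes k$, and $R=K^0_T(\mathrm{pt})$ for the group algebra with basis $e^\gamma$, $\gamma\in X$.

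The \emph{torsion index} $t(G)$ is the least positive integer whose product with the orientation class of $G/T$ comes from $H^*(BT;\ZZ)$. Its prime factors are the \emph{torsion primes} of $G$, that is, the primes $p$ for which $H^*(BG;\ZZ)$ has $p$-torsion, see \cite{HS}.

In this section $M$ can be any finite $G$-CW complex, for example a compact smooth $G$-manifold.

\subsection{Leading terms}
A class $\xi\in K^i_G(M)$ has a Chern character on the Borel construction, with components $\ch_d\xi\in H^d_G(M;\QQ)$ for $d\equiv i \bmod 2$. The lowest nonzero component is the \emph{leading term} $\lead(\xi)$, and we set $\lead(\xi)=0$ if there is none. For a $\ZZ/2$-graded $k$-submodule $\Lambda$ of $K^*_G(M)$ we put
\[
\lead\Lambda=\bigoplus_d\{\ch_d\xi\mid \xi\in\Lambda \text{ has parity } d,\ \ch_j\xi=0\text{ for } j<d\}.
\]
The same notation, and the next lemma, apply to $T$ in place of $G$. Let $I\subset R$ be the augmentation ideal. As $\ch e^\gamma=\exp\gamma$, an element of $R$ lies in $I^d$ if and only if its Chern character vanishes below degree $2d$, and leading terms identify $\gr_IR$ with $S$.

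\begin{lem}\label{lem:lead}
If $H^*_G(M)$ has no $\ZZ$-torsion, then $H^*_G(M)=\lead K^*_G(M)$ inside $H^*_G(M;\QQ)$.
\end{lem}

\begin{proof}
Choose a CW model $B$ of the Borel construction with finite skeleta $B^n$. Then $H^*(B^n)$ has no torsion: below degree $n$ it agrees with $H^*(B)$, and $H^n(B^n)/H^n(B)$ embeds into the group of cellular $(n+1)$-cochains. The differentials of the Atiyah-Hirzebruch spectral sequence are torsion, so for $B^n$ they vanish after tensoring with $k$. Consequently $\ch$ is injective on $K^*(B^n)$ and $H^*(B^n)=\lead K^*(B^n)$, see \cite[Section 2]{AH}. Taking $n$ large, we get $\lead K^*_G(M)\subset H^*_G(M)$.

Conversely, let $a\in H^d_G(M)$ and $n>d$. By the Atiyah-Segal completion theorem \cite[Theorem 2.1]{AS}, there is $m\ge n$ such that every class in $K^*(B^n)$ which extends to $B^m$ comes from $K^*_G(M)$. Apply this to the restriction of a class in $K^*(B^m)$ with leading term $a$.
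\end{proof}

The following is a special case of results of Holm and Sjamaar \cite{HS}.

\begin{lem}\label{lem:weyl}
If $t(G)$ is invertible in $k$ and $H^*_T(M)$ has no $\ZZ$-torsion, then $H^*_G(M)\to H^*_T(M)^W$ is an isomorphism.
\end{lem}

\begin{proof}
Let $\pi$ be the $G/T$-bundle between the two Borel constructions, and let $u\in S$ restrict to the orientation class of $G/T$. Then $\pi_*(u\,\pi^*b)=b$, so $\pi^*$ is injective. An invariant class $a$ is rationally of the form $\pi^*b$. Hence $a=\pi^*\pi_*(ua)$ holds rationally, and therefore over $k$.
\end{proof}

\subsection{Primes of height one}
To treat both theories at once, let $(h,D)$ be either $(K,R)$ or $(H,S)$. For $\gamma\in X$ write $[\gamma]=1-e^\gamma$ in the first case and $[\gamma]=\gamma$ in the second. For a prime ideal $\mfp\subset D$, the set
\[
X_\mfp=\{\gamma\in X\mid[\gamma]\in\mfp\}
\]
is a subgroup of $X$. Let $A_\mfp\subset T$ be the common kernel of its elements. If an isotropy group $T_x$ does not contain $A_\mfp$, then some $\gamma\notin X_\mfp$ is trivial on $T_x$, and $[\gamma]$ annihilates $h^*_T(T/T_x)$. The localization theorem (\cite[Proposition 4.1]{Se}, \cite[Theorem 3.1.6]{AP}) therefore says that restriction is an isomorphism
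\begin{equation}\label{eq:loc}
h^*_T(M)_\mfp\cong h^*_T(M^{A_\mfp})_\mfp.
\end{equation}

\begin{lem}\label{lem:primes}
Let $\mfp\subset D$ be a prime of height one. If $D=S$, assume that $\mfp\cap k=0$. If $X_\mfp\ne0$, then $X_\mfp$ is infinite cyclic, $D_\mfp$ is a discrete valuation ring containing $\QQ$, and $[\gamma]$ is a uniformizer for every nonzero $\gamma\in X_\mfp$.
\end{lem}

\begin{proof}
Let $0\neq\gamma\in X_\mfp$, so that $\mfp$ is minimal over $[\gamma]$. The ring $R/([\gamma])=k[X/\ZZ\gamma]$ is free over $k$, hence $\mfp\cap k=0$ also when $D=R$. Thus $D_\mfp$ is a localization of $D\otimes\QQ$. Since $(D\otimes\QQ)/([\gamma])$ is reduced, $[\gamma]$ generates the maximal ideal of $D_\mfp$. If $X_\mfp$ had rank two or more, then $(D/\mfp)\otimes\QQ$ would have dimension at most $r-2$.
\end{proof}

The remaining primes of height one in $S$ are the ideals $pS$, with $p$ a prime number not invertible in $k$. For these, $X_\mfp=pX$ and $A_\mfp$ is finite.

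\subsection{The 1-skeleton and integral cohomology}
Assume now that $H^*_T(M)$ is reflexive over $S$. This means that it is torsion-free and is the intersection of its localizations at the primes of height one. By \eqref{eq:loc} for $\mfp=0$, it embeds into $H^*_T(M^T;\QQ)$, and we regard it as a submodule of the latter. Because this embedding remains injective over $\QQ$, restriction to $M^T$ commutes with taking leading terms. Lemma \ref{lem:lead} then gives
\begin{equation}\label{eq:lead}
H^*_T(M)=\lead\bigl(\im(K^*_T(M)\to K^*_T(M^T))\bigr).
\end{equation}

Call $\xi\in K^i_T(M^T)$ \emph{admissible} if, for every prime $\mfp\subset R$ of height one, it lies in the image of $K^i_T(M^{A_\mfp})_\mfp\to K^i_T(M^T)_\mfp$. An admissible class is not claimed to extend to $M$, but its leading term does.

\begin{prop}\label{prop:key}
If $H^*_T(M)$ is reflexive and $\xi$ is admissible, then $\lead(\xi)\in H^*_T(M)$.
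\end{prop}

\begin{proof}
Let $J$ be the ideal of all $f\in R$ such that $f\xi$ extends to $M$. By \eqref{eq:loc}, $J$ is contained in no prime of height one. Let $J'\subset S$ be the homogeneous ideal spanned by the leading terms of the elements of $J$, so that $S/J'=\gr_I(R/J)$.

We claim that $J'$ is contained in no prime of height at most one. Otherwise it is contained in a homogeneous such prime $\mfq$. Localizing $k$ at a maximal ideal that contains $\mfq\cap k$, we may assume that $k$ is local, with maximal ideal $\mathfrak m_0$. Set $\delta=r+\dim k$ and $\mathfrak m=\mathfrak m_0R+I$. Both $R_{\mathfrak m}$ and the localization of $S$ at its homogeneous maximal ideal are regular of dimension $\delta$. Hence $\dim S/\mfq\ge\delta-1$ and $\dim(R/J)_{\mathfrak m}\le\delta-2$. But a Noetherian local ring has the same dimension as its associated graded ring with respect to any proper ideal \cite[Theorem 15.7]{Ma}, and $\gr_I(R/J)=\gr_I((R/J)_{\mathfrak m})$. So $\dim S/J'\le\delta-2$, a contradiction.

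The module $H^*_T(M^T;\QQ)$ is torsion-free over $S$. Thus for $f\in J$ we have $\lead(f)\lead(\xi)=\lead(f\xi)$, which lies in $H^*_T(M)$ by \eqref{eq:lead}. That is, $J'\lead(\xi)\subset H^*_T(M)$. By the claim, $\lead(\xi)\in H^*_T(M)_\mfq$ for all primes $\mfq$ of height one, and reflexivity finishes the proof.
\end{proof}

\begin{thm}\label{thm:CS}
Let $M$ be a finite $G$-CW complex such that $H^*_T(M;k)$ is reflexive over $H^*(BT;k)$, and let $t(G)$ be invertible in $k$. Then the restriction map $H^*_G(M;k)\to H^*_T(M^T;\QQ)$ is injective, and its image is
\[
\lead\bigl(\im(K^*_G(M_{r-1})\to K^*_T(M^T))\bigr).
\]
In particular, the $H^*(BG;k)$-algebra $H^*_G(M;k)$ is determined by the $G$-space $M_{r-1}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:weyl}, $H^*_G(M)=H^*_T(M)^W$. This gives injectivity and shows that $H^*_G(M)$ has no $\ZZ$-torsion. By Lemma \ref{lem:lead}, each of its homogeneous elements is the leading term of a class in $K^*_G(M)$, which we can restrict to $M_{r-1}$.

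Conversely, let $\xi\in K^i_T(M^T)$ come from $K^i_G(M_{r-1})$. By Lemma \ref{lem:primes}, $M^{A_\mfp}\subset M_{r-1}$ for all primes $\mfp\subset R$ of height one, so $\xi$ is admissible. Its leading term is $W$-invariant, and it lies in $H^*_T(M)$ by Proposition \ref{prop:key}.
\end{proof}

\begin{rem}\label{rem:ordinary}
Since $t(T)=1$, the theorem always applies to the $T$-action with $k=\ZZ$, as long as $H^*_T(M;\ZZ)$ is reflexive. This includes \cite[Example 5.3]{Zo}, on which the recursion of that paper fails. If $H^*_T(M;\ZZ)$ is free, then $H^*(M;\ZZ)=H^*_T(M;\ZZ)\otimes_S\ZZ$. In that case $M_{r-1}$ determines the ordinary integral cohomology ring, whatever the torsion primes of $G$.
\end{rem}

\section{Integral non-abelian GKM theory}\label{sec:GKM}

From now on $M$ is a closed connected smooth $G$-manifold which satisfies condition (ii). Equivalently, $V:=M^T$ is finite, see the proof of \cite[Lemma 4.2]{GM}. We have $K^*_T(V)=R^V$ and $H^*_T(V)=S^V$.

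\subsection{The graph and its two algebras}

\begin{dfn}
The graph $\Gamma$ of the action has vertex set $V$. Two distinct vertices are joined by an edge labeled $\gamma\in X\setminus\{0\}$ whenever they lie in the same component of $M^{\ker\gamma}$. The \emph{graph algebra} over $D$ consists of all $f=(f_v)\in D^V$ such that
\begin{itemize}
\item $f_{wv}=wf_v$ for all $w\in W$ and $v\in V$,
\item $f_v\equiv f_{v'} \bmod [\gamma]$ whenever $v$ and $v'$ are joined by an edge labeled $\gamma$.
\end{itemize}
We denote it by $\cK(\Gamma)$ if $D=R$ and by $\cH(\Gamma)$ if $D=S$.
\end{dfn}

The label of an edge divides a weight at each of its endpoints, so $\Gamma$ is finite. Together with its $W$-action, it depends only on the $G$-space $M_{r-1}$.

To obtain a presentation in the format of \cite{GM}, choose a point $v_i\in V$ in each orbit of $\Mmax$, and let $W_i\subset W$ be its stabilizer. An element of the graph algebra is then a family of invariants $f_i\in D^{W_i}$, with one relation $f_i\equiv wf_j \bmod[\gamma]$ for each $W$-orbit of edges. Under the conditions of \cite{GM}, the algebra $\cH(\Gamma)\otimes\RR$ is the Weyl invariant part of the classical GKM algebra. It is thus the algebra of \cite[Theorem 6.2]{GM}, see \cite[Remark 6.7]{GM}.

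\begin{lem}\label{lem:easy}
The image of $K^0_G(M)$ in $R^V$ is contained in $\cK(\Gamma)$, and $\lead\cK(\Gamma)\subset\cH(\Gamma)$.
\end{lem}

\begin{proof}
The fibers of a $G$-vector bundle over a component of $M^{\ker\gamma}$ are isomorphic representations of $\ker\gamma$, and $R(\ker\gamma)\otimes k=R/(1-e^\gamma)$. This proves the first statement. For the second, let $f_v,f_{v'}\in I^d$ and $f_v-f_{v'}=(1-e^\gamma)u$. Since $\gr_IR$ is a domain, $u\in I^{d-1}$. So the components of $\ch f_v$ and $\ch f_{v'}$ in degree $2d$ differ by an element of $\gamma S$.
\end{proof}

\subsection{The graph algebras in codimension one}

\begin{lem}\label{lem:local}
Assume (iii), and let $\mfp\subset D$ be as in Lemma \ref{lem:primes}. Then the graph algebra over $D$ is contained in the image of $h^*_T(M^{A_\mfp})_\mfp\to D_\mfp^V$.
\end{lem}

\begin{proof}
Put $A=A_\mfp$ and $\cO=D_\mfp$, and let $f$ be in the graph algebra. If $X_\mfp=0$, then $M^A=V$ and there is nothing to prove. Otherwise let $\varpi$ be a uniformizer of $\cO$. It suffices to consider one component $C$ of $M^A$ that meets $V$. Let $\Lambda_C\subset\cO^{C^T}$ be the image of $h^*_T(C)_\mfp$, and write $\dim C=2n$. At each point of $C^T$ exactly $n$ weights lie in $X_\mfp$, so $n\le2$ by (iii).

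The module $\Lambda_C$ contains the constant tuples. The Thom classes of the fixed points show that it also contains $\varpi^n\cO^{C^T}$. Any two points of $C^T$ are joined by an edge labeled with a generator of $X_\mfp$, so the $f_v$ with $v\in C^T$ are congruent modulo $\varpi$. This settles the case $n\le1$.

Let $n=2$. By (iii), the line spanned by $X_\mfp$ contains a root $\alpha$, and $C$ is a whole component of the fixed point set of the identity component $A_0$ of $A$. Hence the connected group $L=Z_G(A_0)$, whose roots are $\pm\alpha$, acts on $C$. We claim that $\alpha\in X_\mfp$. The kernel of the $L$-action on $C$ is normal and contains $A$, so its Lie algebra contains that of $A$ and the images of the maps $\Ad_a-1$ for $a\in A$. If $\alpha$ were nontrivial on $A$, these would generate the Lie algebra of $L$. Then $T$ would act trivially on $C$, contrary to (ii).

The reflection $s=s_\alpha$ acts trivially on $D/([\alpha])$. Thus it preserves $\mfp$ and acts trivially on the residue field of $\cO$. We may take $\varpi=e^\alpha-e^{-\alpha}$ if $D=R$ and $\varpi=\alpha$ if $D=S$, so that $s\varpi=-\varpi$. Fix $v_0\in C^T$ and subtract from $f|_{C^T}$ the constant $\frac12(f_{v_0}+sf_{v_0})$. We obtain a tuple $g\in\varpi\cO^{C^T}$ with $g_{sv}=sg_v$. It remains to show that for each $v\in C^T$, the part of $g$ supported on $\{v,sv\}$ lies in $\Lambda_C$.

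If $sv=v$, write $g_v=\varpi u$. Then $su=-u$, while $su\equiv u \bmod\varpi$. As $2$ is invertible in $\cO$, it follows that $g_v\in\varpi^2\cO$, which suffices.

If $sv\ne v$, then $L_v=T$, because the only closed subgroups between $T$ and $L$ are $T$, $N_L(T)$, and $L$. The normal bundle of $Lv$ in $C$ is $L\times_T\CC_\beta$ for some nonzero $\beta\in X_\mfp$. Multiplying its Thom class by $u\in D=h^*_L(L/T)$ gives a class in $h^*_L(C)$ with value $u[\beta]$ at $v$, value $s(u[\beta])$ at $sv$, and value $0$ at all other points of $C^T$. Since $[\beta]$ is a uniformizer, we can write $g_v=u[\beta]/c$ with $u\in D$ and $c\in D\setminus\mfp$. Multiplying numerator and denominator by $sc$, we may assume that $c$ is $s$-invariant. The class just constructed, divided by $c$, is the one we need.
\end{proof}

\subsection{The integral non-abelian GKM theorem}

\begin{thm}\label{thm:main}
Let the action of $G$ on the closed connected manifold $M$ satisfy the weak GKM conditions, and let $t(G)$ be invertible in $k$.
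\begin{enumerate}
\item[(a)] Restriction to $V$ is an isomorphism of graded $H^*(BG;k)$-algebras
\[
H^*_G(M;k)\longrightarrow\lead\cK(\Gamma).
\]
\item[(b)] Suppose that for every $v\in V$ and every prime $p$ not invertible in $k$, at most one weight at $v$ is divisible by $p$. Then $\lead\cK(\Gamma)=\cH(\Gamma)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) By Lemma \ref{lem:weyl}, $H^*_G(M)=H^*_T(M)^W\subset S^V$. Lemmata \ref{lem:lead} and \ref{lem:easy} give $H^*_G(M)\subset\lead\cK(\Gamma)$. By Lemma \ref{lem:local}, all elements of $\cK(\Gamma)$ are admissible. Their leading terms are $W$-invariant, and lie in $H^*_T(M)$ by Proposition \ref{prop:key}.

(b) By (a) and Lemma \ref{lem:easy}, we only need to show that each $f\in\cH(\Gamma)$ lies in $H^*_T(M)$. By reflexivity this can be checked after localizing at the primes $\mfq\subset S$ of height one. If $\mfq\cap k=0$, it follows from \eqref{eq:loc} and Lemma \ref{lem:local}. Let $\mfq=pS$, and let $C$ be a component of $M^{A_\mfq}$ that meets $V$. Its weights are divisible by $p$, so $C$ is a point or a surface. In the second case the kernel of the $T$-action on $C$ is $\ker\beta$, where $\pm\beta$ is the weight of $C$ at any point of $C^T$. Any two such points are joined by an edge labeled $\beta$. Thus $f|_{C^T}$ is a constant plus an $S$-linear combination of Thom classes of fixed points, and extends to $C$. We conclude by \eqref{eq:loc}.
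\end{proof}

In $K$-theory the assumption on $t(G)$ is not needed. We write $M_G$ for the Borel construction and $I_G\subset R(G)$ for the augmentation ideal.

\begin{prop}\label{prop:K}
Let $G$ be any compact connected Lie group, and assume the weak GKM conditions with $k=\ZZ$. Then $K^1(M_G)=0$, and $K^0(M_G)$ is the $I_G$-adic completion of $\cK(\Gamma)$.
\end{prop}

\begin{proof}
By \cite{AS}, we must show that $K^*_G(M)\to\cK(\Gamma)$ becomes bijective after completion. All modules in sight are finitely generated over $R(G)=R^W$, and on $R$-modules the $I_G$-adic and $I$-adic topologies agree. Holomorphic induction $j_*:K^*_T(M)\to K^*_G(M)$ is an $R(G)$-linear left inverse of restriction \cite{At1}. The proof of Lemma \ref{lem:lead} shows that $\ch$ is injective on the completion of $K^*_T(M)$. As $H^*_T(M;\QQ)$ embeds into $H^*_T(V;\QQ)$, injectivity follows.

Let $\Lambda\subset R^V$ be the image of $K^0_T(M)$, and let $\Lambda'\supset\Lambda$ be the $R$-module of admissible classes. By \eqref{eq:lead} and Proposition \ref{prop:key}, $\lead\Lambda'=\lead\Lambda$. Subtracting leading terms successively, we get $\Lambda'\subset\Lambda+I^dR^V$ for all $d$. By Krull's intersection theorem, $\Lambda'/\Lambda$ is annihilated by an element of $1+I$, hence by the product $c\in1+I_G$ of its $W$-translates. So for $f\in\cK(\Gamma)\subset\Lambda'$, the tuple $cf$ extends to some $\xi\in K^0_T(M)$. Put $\Delta=\prod_{\alpha>0}(1-e^{-\alpha})$. By the Weyl character formula for $j_*$, see \cite{HLS}, the restriction of $j_*\xi$ to $V$ is
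\[
\sum_{w\in W}w(cf/\Delta)=cf\sum_{w\in W}w(1/\Delta)=cf.
\]
Thus $c$ annihilates the cokernel, and $c$ is a unit in the completion.
\end{proof}

\begin{ex}
For the $\U(2)$-action on $\mathbb HP^1$ of \cite[Example 6.4]{GM}, the weights $t_1\pm t_2$ are primitive. By Theorem \ref{thm:main} (b), the presentation found there holds over $\ZZ$:
\[
H^*_{\U(2)}(\mathbb HP^1;\ZZ)\cong\{f\in\ZZ[t_1,t_2]\mid t_1+t_2\text{ divides }f(t_1,t_2)-f(t_2,t_1)\}.
\]
\end{ex}

\begin{ex}
A compact multiplicity-free Hamiltonian $G$-manifold satisfies (ii) and (iii), see \cite[Section 2]{Br}. A generic component of the moment map is a Morse function with even indices, so (i) holds for every $k$. Theorem \ref{thm:main} therefore gives an integral form of \cite[Theorem 9]{Br}.
\end{ex}

\begin{ex}
Let $G=\SU(2)$ act on $\CC P^2=P(\operatorname{Sym}^2\CC^2)$, and let $k=\ZZ$. Write $X=\ZZ x$ and $t=e^x$. There are three $T$-fixed points $v_0,v_+,v_-$, of which the last two are exchanged by $W$. The weights are $2x,2x$ at $v_0$ and $2x,4x$ at $v_\pm$, so they are neither independent nor coprime. The ring $\cK(\Gamma)$ consists of the pairs $(f_0,f_+)$ of Laurent polynomials with
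\[
f_0(t)=f_0(t^{-1}),\qquad f_+\equiv f_0 \bmod 1-t^2,\qquad f_+(t)\equiv f_+(t^{-1}) \bmod 1-t^4.
\]
Such a pair has the form $(f_0,f_0)+(0,(1-t^2)u)$, and the last condition says that $u(i)$ is real. Write $u=(t-1)^du'$ with $u'(1)\ne0$. For even $d$, the integer $u'(1)$ is not restricted. For odd $d$, the value $u'(i)$ must be an integer multiple of $1+i$ or of $1-i$, depending on $d$, and exactly the even values of $u'(1)$ occur. Hence $H^*_G(\CC P^2;\ZZ)=\lead\cK(\Gamma)$ is the free $\ZZ[x^2]$-module with basis $(1,1)$, $(0,2x)$, $(0,4x^2)$. The algebra $\cH(\Gamma)$ is strictly larger, as it contains $(0,2x^2)$.
\end{ex}

\section{Necessity of the conditions on the weights}\label{sec:nec}

In this section $M$ is orientable, and of the weak GKM conditions we only assume (ii). For $v\in V$, let $\delta_v$ be the tuple which is $1$ at $v$ and $0$ elsewhere.

\begin{prop}\label{prop:nec}
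If every element of $\lead\cK(\Gamma)$ extends to $H^*_T(M;\QQ)$, then (iii) holds.
\end{prop}

\begin{proof}
Fix $v\in V$ and a primitive character $\chi$, and suppose that $n\geq1$ weights at $v$ are proportional to $\chi$. Let $F$ be the component of $M^{\ker\chi}$ through $v$. Its normal bundle has a complex structure, so we can orient $F$. Its Euler class at $u\in F^T$ is $c_u\chi^n$, with $c_u$ a nonzero integer. By the localization formula \cite{AB},
\begin{equation}\label{eq:abbv}
\chi^n\ \text{ divides }\ \sum_{u\in F^T}a_u/c_u\qquad\text{for all }a\in H^*_T(M;\RR).
\end{equation}

Let $\chi=\chi_1,\dots,\chi_l$ be primitive generators of the distinct lines that contain a weight at $v$. Choose $m>0$ such that each of these weights divides some $m\chi_i$. If $g\in R$ is a multiple of $\prod_i(1-e^{m\chi_i})$, then $\sum_ww(g\delta_v)$ lies in $\cK(\Gamma)$, since both sides of every congruence vanish. Taking leading terms and real linear combinations, we see that $a=\sum_ww(q\delta_v)$ extends to $H^*_T(M;\RR)$ for every real polynomial $q$ on $\mft$ divisible by $\chi_1\cdots\chi_l$.

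Choose $z\in\mft$ with $\chi(z)=0$ at which no $\chi_i$ with $i\ge2$, and no root independent of $\chi$, vanishes. If $\chi$ is not proportional to a root, then the stabilizer $W_z$ is trivial, and we put $j=1$. Otherwise $W_z=\{1,s\}$ with $s\chi=-\chi$, and we choose $j\in\{1,2\}$ with $j\equiv n \bmod2$. Take $q=\chi^jq_0$, where $q_0$ is divisible by $\chi_2\cdots\chi_l$, has $q_0(z)=1$, and vanishes to order at least $n$ at the other points of $Wz$.

Modulo polynomials vanishing to order at least $n$ at $z$, only the elements of $W_z$ contribute to the sum in \eqref{eq:abbv}. In the first case their contribution is $\chi q_0/c_v$. In the second case $s$ is represented in the connected group $Z_G(\ker\chi)$, which preserves $F$ and its orientation. So $c_{sv}=(-1)^nc_v$, and the contribution is $\chi^j(q_0+sq_0)/c_v$. In both cases it vanishes to order exactly $j$ at $z$. Hence $n\le j$ by \eqref{eq:abbv}, which proves (iii).
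\end{proof}

\begin{cor}
Let $k=\QQ$, and let $M$ be orientable with finitely many orbits of maximal rank. Restriction to $V$ is an isomorphism $H^*_G(M;\QQ)\to\cH(\Gamma)$ if and only if (i) and (iii) hold.
\end{cor}

\begin{proof}
Sufficiency is Theorem \ref{thm:main}, and the necessity of (iii) follows from Lemma \ref{lem:easy} and Proposition \ref{prop:nec}. The $S^W$-module $\cH(\Gamma)$ is the kernel of a map from the free module $(S^V)^W$ to a sum of modules $S/(\gamma)$, whose associated primes have height one. It is therefore reflexive. If it is isomorphic to $H^*_G(M)$, then $H^*_T(M)=S\otimes_{S^W}H^*_G(M)$ is reflexive too, because $S$ is free over $S^W$.
\end{proof}

The next result shows that passing to $K$-theory cannot be avoided when the weights are not coprime.

\begin{prop}\label{prop:coprime}
Let $p$ be a prime, not invertible in $k$, such that $W$ acts faithfully on $X/pX$. (By Minkowski's lemma this holds for all odd $p$.) If every element of $\cH(\Gamma)$ extends to $H^*_T(M;k)$, then at each $v\in V$ at most one weight is divisible by $p$.
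\end{prop}

\begin{proof}
Let $g\in S$ be the least common multiple of the weights at $v$, and $e_v$ their product. For each $y\in S$, the tuple $\sum_ww(y)\,w(g\delta_v)$ lies in $\cH(\Gamma)$. The elements of $W$ induce distinct automorphisms of the domain $S/pS$. By Dedekind's lemma there are $y_1,\dots,y_{|W|}\in S$ with $\det(w(y_i))\notin pS$. Hence $g\delta_v$ comes from $H^*_T(M)_{pS}$. Integration over $M$ gives $g/e_v\in S_{pS}$. So the largest of the $p$-adic valuations of the weights is at least their sum.
\end{proof}

\section{Torsion primes}\label{sec:torsion}

If $t(G)$ is not invertible in $k$, then $H^*(BG;k)$ has torsion, and the formulas of Theorems \ref{thm:CS} and \ref{thm:main} fail already for a point. In view of Remark \ref{rem:ordinary} and Proposition \ref{prop:K}, one might still expect the 1-skeleton to determine $H^*_G(M;\ZZ)$ in some other way. We show that it does not. The idea of modifying a bundle away from the 1-skeleton appears in \cite{GKZ}, where it produces GKM torus manifolds with the same graph that are not homotopy equivalent.

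\subsection{The construction}
Let $F_4$ act on the Cayley plane $\OP$, the space of primitive idempotents of the exceptional Jordan algebra, see \cite{Ad}. The common stabilizer of the three diagonal idempotents is $\Spin(8)$. A cyclic permutation $z_0\in F_4$ of these idempotents induces a triality automorphism of $\Spin(8)$. The outer class of this automorphism contains one whose fixed point group is $P\cong\PU(3)$, see \cite{WG}. So there is $z\in\Spin(8)z_0$ whose centralizer in $\Spin(8)$ is $P$.

Let $G_1$ be the centralizer of $z$ in $F_4$. It contains a maximal torus of $F_4$, and it is connected because $F_4$ is simply connected. Let $y$ be one of the diagonal idempotents. An element of $G_1$ that fixes $y$ also fixes $zy$ and $z^2y$, so the isotropy group of $y$ in $G_1$ is $P$. Under $\Spin(8)$, the space $T_y\OP$ is a sum of two irreducible representations of dimension eight. The only nontrivial real representation of $P$ of that dimension is the adjoint one, hence
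\[
T_y\OP\cong\su(3)\oplus\su(3)\qquad\text{as representations of }P.
\]

We let $G=G_1\times T^2$, of rank $6$, act on $N=\OP\times S^4$, where $T^2$ acts linearly on $S^4\subset\CC^2\oplus\RR$. Let $o\in S^4$ be a pole and $x=(y,o)$. Then $G_x=P\times T^2$ has rank $4$. Consider the Euclidean $G$-vector bundle
\[
\eta=T\OP\oplus\CC^2
\]
of rank $20$ over $N$, whose second summand is a product bundle. The slice at $x$ is $U=U_1\oplus\CC^2$ with $U_1\subset T_y\OP$, and we regard it as a subrepresentation of $\eta_x$.

The product of a tubular neighborhood of $G_1y$ with $S^4\setminus\{-o\}$ is a tubular neighborhood $G\times_{G_x}U$ of $Gx$. Over it we identify $\eta$ isometrically with $G\times_{G_x}(U\times\eta_x)$, by an isomorphism which is the identity on the summand $\CC^2$ and over $Gx$. For $u\in U\setminus\{0\}$, let $\rho_u$ be the reflection of $\eta_x$ in the hyperplane $u^\perp$. We define a new $G$-vector bundle $\eta'$ by gluing the restrictions of $\eta$ to $N\setminus Gx$ and to the tubular neighborhood along the map
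\[
[g,u,\zeta]\longmapsto[g,u,\rho_u\zeta].
\]
Both bundles are orientable, since $N$ is simply connected. Finally, let $M$ and $M'$ be the bundles of oriented 2-planes in $\eta$ and $\eta'$. They are closed $G$-manifolds of dimension $56$.

\subsection{The two cohomology rings}

\begin{thm}\label{thm:counter}
The manifolds $M$ and $M'$ have torsion-free integral cohomology concentrated in even degrees, finitely many orbits of maximal rank, and pairwise linearly independent weights. Their 1-skeleta have invariant open neighborhoods that are equivariantly diffeomorphic. Nevertheless, $H^*_G(M;\ZZ)$ and $H^*_G(M';\ZZ)$ are not isomorphic as graded rings.
\end{thm}

\begin{proof}
The fiber of both bundles is a complex quadric. Fiber and base have cells in even dimensions only, which gives the statement on ordinary cohomology. As $G_x$ has corank two, both 1-skeleta lie over $N\setminus Gx$, where $\eta$ and $\eta'$ are isomorphic.

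The set $N^T$ is finite. At each of its points, $\eta$, $\eta'$, and $TN$ have the same ten weights $\beta_1,\dots,\beta_{10}$. Two of them are the coordinates of $T^2$. The other eight are, up to sign and the Weyl group of $F_4$, the spin weights $\frac12(\pm1,\pm1,\pm1,\pm1)$. A plane in $\RR^4$ projects injectively to some coordinate plane, so it contains at most four sign vectors. Hence any three of the $\beta_i$ are linearly independent. The $T$-fixed points in a fiber are therefore the planes $\CC_{\beta_j}$ with their two orientations. At such a point, the weights are the $\beta_i$ and the $\beta_j\pm\beta_l$ for $l\ne j$. Any two of these involve at most three of the $\beta_i$, and so they are linearly independent.

It suffices to distinguish the rings over $k=\ZZ[\frac12]$. For a $G$-space $Y$, let $\overline H^*(Y)$ be the quotient of $H^*_G(Y)$ by the ideal generated by $H^2_G(Y)$. The Leray-Hirsch theorem gives
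\[
H^*_G(M)\cong H^*_G(N)\otimes_{H^*(B\SO(20))}H^*(B\SO(2)\times B\SO(18)).
\]
In particular, $H^2_G(M)$ is spanned by $H^2_G(N)$ and the generator of $H^2(B\SO(2))$. Dividing by the latter turns the last factor into $H^*(B\SO(18))$. This is a free module over the quotient of $H^*(B\SO(20))$ by the Euler class, with basis elements in degrees $0$ and $18$. Since $\overline H^2(N)=0$, we obtain, for $M$ and in the same way for $M'$,
\begin{equation}\label{eq:twenty}
\overline H^{20}(M)\cong\overline H^{20}(N)/k\,e(\eta),\qquad
\overline H^{20}(M')\cong\overline H^{20}(N)/k\,e(\eta'),
\end{equation}
where $e$ is the equivariant Euler class.

The class $e(\eta)$ vanishes in $\overline H^{20}(N)$, because $\eta$ has a summand of rank two. To see that $e(\eta')$ does not, restrict to the group $P$ and the sphere $\Sigma=\{y\}\times S^4$, which $P$ fixes pointwise. We have $H^*_P(\Sigma)=H^*(BP)\otimes H^*(S^4)$, and this is zero in degree two since $P$ has no nontrivial characters. So restriction factors through $\overline H^*(N)$. Over $\Sigma$, the gluing map is the identity on $T_y\OP$ and the reflection in $u^\perp$ on $\CC^2$. The latter is the clutching function of $TS^4$. Hence $\eta'|_\Sigma\cong\su(3)\oplus\su(3)\oplus TS^4$, and $e(\eta')$ restricts to
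\[
\pm2\,e(\su(3))^2\otimes\sigma,
\]
where $\sigma$ generates $H^4(S^4)$. Let $E\cong(\ZZ/3)^2$ be the subgroup of $P$ generated by $\operatorname{diag}(1,\omega,\omega^2)$, with $\omega=e^{2\pi i/3}$, and a cyclic permutation matrix. As a representation of $E$, $\su(3)$ is a sum of four nontrivial complex lines. So $e(\su(3))^2$ maps to a product of nonzero linear forms in the polynomial part of $H^*(BE;\ZZ/3)$, and is not zero.

By \eqref{eq:twenty}, $\overline H^{20}(M')$ is a proper quotient of the finitely generated $k$-module $\overline H^{20}(M)$. The two modules are therefore not isomorphic, and neither are the graded rings.
\end{proof}

\begin{rem}
Two points are left open. First, Theorem \ref{thm:counter} concerns one group and the prime $3$. It rules out an integral theorem valid for all groups, but we do not determine all pairs $(G,p)$ for which the 1-skeleton fails to determine the $p$-local equivariant cohomology. Second, Proposition \ref{prop:coprime} does not cover $p=2$ when $W$ acts unfaithfully on $X/2X$, as it does for $\Sp(n)$. In that case Theorem \ref{thm:main} (a) still computes the cohomology, but we only prove that the condition in (b) is sufficient.
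\end{rem}

\begin{thebibliography}{99}

\bibitem{Ad} J.~F.~Adams, \emph{Lectures on exceptional Lie groups}, University of Chicago Press, 1996.

\bibitem{AFP} C.~Allday, M.~Franz, and V.~Puppe, \emph{Equivariant cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem{AP} C.~Allday and V.~Puppe, \emph{Cohomological methods in transformation groups}, Cambridge University Press, 1993.

\bibitem{At1} M.~F.~Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford 19 (1968).

\bibitem{At2} M.~F.~Atiyah, \emph{Elliptic operators and compact groups}, Lecture Notes in Math. 401, Springer, 1974.

\bibitem{AB} M.~F.~Atiyah and R.~Bott, \emph{The moment map and equivariant cohomology}, Topology 23 (1984).

\bibitem{AH} M.~F.~Atiyah and F.~Hirzebruch, \emph{Vector bundles and homogeneous spaces}, Proc. Sympos. Pure Math. III, Amer. Math. Soc., 1961.

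\bibitem{AS} M.~F.~Atiyah and G.~B.~Segal, \emph{Equivariant $K$-theory and completion}, J. Differential Geom. 3 (1969).

\bibitem{BP} S.~Bai and D.~Pomerleano, \emph{Equivariant formality in complex-oriented theories}, preprint, 2024.

\bibitem{BC} S.~Banerjee and M.~B.~Can, \emph{Equivariant $K$-theory of smooth projective spherical varieties}, arXiv:1603.04926.

\bibitem{Br} M.~Brion, \emph{Equivariant cohomology and equivariant intersection theory}, arXiv:math/9802063.

\bibitem{CS} T.~Chang and T.~Skjelbred, \emph{The topological Schur lemma and related results}, Ann. of Math. 100 (1974).

\bibitem{Fr} M.~Franz, \emph{Syzygies in equivariant cohomology for non-abelian Lie groups}, arXiv:1409.0681.

\bibitem{FP1} M.~Franz and V.~Puppe, \emph{Exact cohomology sequences with integral coefficients for torus actions}, Transform. Groups 12 (2007).

\bibitem{FP2} M.~Franz and V.~Puppe, \emph{Exact sequences for equivariantly formal spaces}, C. R. Math. Acad. Sci. Soc. R. Can. 33 (2011).

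\bibitem{GKZ} O.~Goertsches, P.~Konstantis, and L.~Zoller, \emph{GKM manifolds are not rigid}, arXiv:2007.13620.

\bibitem{GM} O.~Goertsches and A.-L.~Mare, \emph{Non-abelian GKM theory}, Math. Z. 277 (2014), arXiv:1208.5568.

\bibitem{GKM} M.~Goresky, R.~Kottwitz, and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998).

\bibitem{HLS} M.~Harada, G.~D.~Landweber, and R.~Sjamaar, \emph{Divided differences and the Weyl character formula in equivariant $K$-theory}, Math. Res. Lett. 17 (2010).

\bibitem{HS} T.~S.~Holm and R.~Sjamaar, \emph{Torsion and abelianization in equivariant cohomology}, Transform. Groups 13 (2008).

\bibitem{KK} B.~Kostant and S.~Kumar, \emph{$T$-equivariant $K$-theory of generalized flag varieties}, J. Differential Geom. 32 (1990).

\bibitem{Ma} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

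\bibitem{RK} I.~Rosu, \emph{Equivariant $K$-theory and equivariant cohomology}, with an appendix by A.~Knutson and I.~Rosu, Math. Z. 243 (2003).

\bibitem{Se} G.~Segal, \emph{Equivariant $K$-theory}, Publ. Math. IH\'ES 34 (1968).

\bibitem{VV} G.~Vezzosi and A.~Vistoli, \emph{Higher algebraic $K$-theory for actions of diagonalizable groups}, Invent. Math. 153 (2003).

\bibitem{WG} J.~A.~Wolf and A.~Gray, \emph{Homogeneous spaces defined by Lie group automorphisms I}, J. Differential Geom. 2 (1968).

\bibitem{Zo} L.~Zoller, \emph{On integral Chang-Skjelbred computations with disconnected isotropy groups}, arXiv:2407.03052.

\end{thebibliography}

\end{document}
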